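# Which algebras occur in hearts of $t$-structures?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang showed that, for an algebra with gradable quiver, the modules over the quadratic dual form the heart of a bounded $t$-structure on the derived category. We keep these ambient algebras and remove the restrictions on the heart. A quadratic monomial algebra is a heart, up to a semisimple factor, if and only if its quiver has no loop and no $2$-cycle both of whose composites vanish. For an arbitrary algebra $B$, the category $\operatorname{mod}B$ is a Serre subcategory of an algebraic heart if and only if $NK_1(B)=0$. This yields a converse to the theorems of Lenzing and Igusa–Liu–Paquette behind the no loop conjectures. Finally, any finitely many quasi-hereditary algebras with the same number of simple modules are hearts in a single perfect derived category.

**Keywords:** $t$-structure, quadratic dual, exceptional sequence, global dimension, nilpotent endomorphism.

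**MSC 2020:** 16E35, 16G20, 16E45, 16E10.

## 1. Introduction

The heart of an algebraic $t$-structure on the bounded derived category of a finite-dimensional algebra $A$ is the module category of a second algebra $B$. Suppose that the quiver of $A$ is *gradable*, that is, some integer function on its vertices drops by one along every arrow. Yang [Y, Theorem 4.3] proved that the quadratic dual $A^!$ then occurs as such a $B$. Most of his applications concern the case

**(G)** the quiver of $A$ is gradable and all relations of $A$ have length at least $3$,

in which $A^!$ has radical square zero. The hearts obtained in this way are quadratic algebras on gradable quivers. We keep condition (G) on $A$ and ask which $B$ can occur. We do three things:

1. for quadratic monomial $B$, we replace gradability of its quiver by a necessary and sufficient condition;
2. for arbitrary $B$, we decide when $\operatorname{mod}B$ is a Serre subcategory of a heart;
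3. we replace the pair $(A,A^!)$ by any finite family of quasi-hereditary algebras, at the price of a dg ambient algebra.

**Theorem (4.2).** *Let $B=kQ/I$, where $I$ is generated by paths of length $2$. The following are equivalent.*

*(i) For some $m\ge 0$ and some $A$ satisfying (G), $\operatorname{mod}(B\times k^m)$ is the heart of a bounded $t$-structure on $\mathcal D^b(\operatorname{mod}A)$.*

*(ii) For some $A$ of finite global dimension, $\operatorname{mod}B$ is a direct factor of the heart of an algebraic $t$-structure on $\mathcal D^b(\operatorname{mod}A)$.*

*(iii) $Q$ has no loop and no $2$-cycle $\alpha\beta$ with $\alpha\beta,\beta\alpha\in I$.*

In particular, a radical square zero algebra occurs exactly when its quiver has no loops and no $2$-cycles. All longer oriented cycles are allowed, although the quiver of $A$ has none.

For the next result put $NK_1(B)=K_1(B[t])/K_1(B)$.

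**Theorem (5.1).** *For any algebra $B$, the following are equivalent.*

*(i) For some $A$ satisfying (G), $\operatorname{mod}B$ is a Serre subcategory of the heart of an algebraic $t$-structure on $\mathcal D^b(\operatorname{mod}A)$.*

*(ii) The same holds for some $A$ of finite global dimension.*

*(iii) $B\cong\Lambda/\Lambda f\Lambda$ for an algebra $\Lambda$ of finite global dimension and an idempotent $f$.*

*(iv) $B$ is a quotient of an algebra of finite global dimension.*

*(v) $NK_1(B)=0$.*

*These conditions imply $\operatorname{rad}B\subseteq[B,B]$. They are equivalent to this inclusion if $\operatorname{char}k=0$ or if $B$ has homogeneous relations.*

**Theorem (6.1).** *Let $B_1,\dots,B_r$ be quasi-hereditary algebras, each with $n$ simple modules. There is a finite-dimensional directed dg algebra $\mathcal C$ with $n$ vertices such that every $\operatorname{mod}B_i$ is the heart of a bounded $t$-structure on $\operatorname{per}\mathcal C$.*

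Yang's description of the canonical heart [Y, Theorem 4.1] is an ingredient of Theorem 4.2. The corresponding theory for positive dg algebras is developed in [S, KN, F]. Hearts over hereditary algebras have acyclic quivers [Y, Section 5.3] and are studied further in [DFP]. Buan and Zhou [BZ] gave examples of hearts of infinite global dimension over algebras of finite global dimension.

The necessity of $\operatorname{rad}B\subseteq[B,B]$ for quotients is due to Lenzing [L]. It was localised to idempotent quotients by Igusa, Liu and Paquette [ILP]. In the other direction, every quiver without loops carries an algebra of global dimension at most two [P], which settles (iv) for radical square zero algebras. We know of no earlier converse for general relations.

Some questions remain open. For general $B$ we do not decide when $\operatorname{mod}B$ is a *direct factor* of a heart; see Proposition 4.1 and Example 7.3. We also do not know whether one can take $m=0$ in Theorem 4.2, or an ordinary algebra $\mathcal C$ in Theorem 6.1.

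Section 2 fixes the background, and Section 3 constructs the ambient algebras. The three theorems are proved in Sections 4, 5 and 6. Section 7 contains examples.

Throughout, $k$ is any field and modules are right modules. An *algebra* means $kQ/I$ with $Q$ finite and $I$ admissible. We say *finite-dimensional $k$-algebra* when no presentation is assumed. All functors are $k$-linear.

## 2. Preliminaries

### 2.1. Hearts

A dg algebra is *proper* if its total cohomology is finite-dimensional. A bounded $t$-structure is *algebraic* if its heart is a length category.

A finite set $\mathcal X$ of objects is a *simple-minded collection* if it generates the category as a thick subcategory and, for $X,Y\in\mathcal X$:

- $\operatorname{Hom}(X,\Sigma^pY)=0$ for $p<0$;
- $\operatorname{Hom}(X,Y)$ is $k$ if $X=Y$, and is zero otherwise.

If $\Gamma$ is proper and $\mathcal X\subseteq\operatorname{per}\Gamma$ is simple-minded, the extension closure $\operatorname{Filt}\mathcal X$ is the heart of an algebraic $t$-structure [S, KN]. The heart of any algebraic $t$-structure on $\mathcal D^b(\operatorname{mod}A)$ is equivalent to $\operatorname{mod}\operatorname{End}(M)$ for a silting object $M$ of $\operatorname{per}A$ [KY].

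We use the following special case of Yang's theorem.

**Theorem 2.1** ([Y, Theorem 4.1]). *Let $C=kQ/I$ be a monomial algebra, regarded as a dg algebra with arrows in degree $1$ and zero differential. The $e_iC$ form a simple-minded collection in $\operatorname{per}C$ whose extension closure is equivalent to $\operatorname{mod}C^!$. Here $C^!$ is the complete path algebra of $Q^{op}$ modulo the closed ideal generated by the reversals of those paths of length $2$ that are non-zero in $C$.*

### 2.2. Exceptional objects

Put $\operatorname{Hom}^*(X,Y)=\bigoplus_p\operatorname{Hom}(X,\Sigma^pY)$. We write $\mathcal D=\langle X_1,\dots,X_m\rangle$ if the $X_i$ generate $\mathcal D$ as a thick subcategory and $\operatorname{Hom}^*(X_j,X_i)=0$ for $j>i$. An object $E$ is *exceptional* if $\operatorname{Hom}^*(E,E)=k$. If all $X_i$ are exceptional, they form a *full exceptional sequence*.

Let $\mathcal D=\operatorname{per}\Gamma$ with $\Gamma$ proper, and let $E$ be exceptional. Mutation [Bon] replaces two neighbours $E,X$ in such a decomposition by $X',E$, where
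$$X'=\operatorname{Cone}(\operatorname{RHom}(E,X)\otimes E\to X).$$
Dually, it replaces $X,E$ by $E,X''$. In both cases the dg endomorphism algebra of the mutated object is quasi-isomorphic to $\operatorname{REnd}(X)$, since both can be computed in the dg quotient by $E$.

### 2.3. Nilpotent tuples

Let $F=k\langle t_1,\dots,t_r\rangle$, and let $B$ be a finite-dimensional $k$-algebra. An *$r$-tuple* over $B$ is an $F$-$B$-bimodule $X$ which is finitely generated projective over $B$ and is killed by $F_{\ge m}$ for some $m$. We write it as $(X;x_1,\dots,x_r)$, where $x_i$ is the action of $t_i$. It is *trivial* if all $x_i$ vanish.

Let $N_r(B)$ be the Grothendieck group of $r$-tuples, with respect to short exact sequences, modulo the classes of trivial tuples. A theorem of Bass gives $N_1(B)\cong NK_1(B)$; see [W, Section III.3].

## 3. Extending exceptional sequences

Call a proper dg algebra $\Gamma$ *extendable* if there is an algebra $A$ with acyclic quiver and a decomposition
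$$\mathcal D^b(\operatorname{mod}A)=\langle E_1,\dots,E_m,G\rangle$$
in which the $E_i$ are exceptional and $\operatorname{REnd}(G)$ is quasi-isomorphic to $\Gamma$. This property is invariant under dg Morita equivalence. The inductive gluing in the next lemma follows an idea of Orlov [O1, Theorem 5.8].

**Lemma 3.1.**

*(a) Over an extendable dg algebra, every dg module with finite-dimensional total cohomology is perfect.*

*(b) Let $\Delta$ be proper, and suppose that $\operatorname{per}\Delta$ equals $\langle E,G\rangle$ or $\langle G,E\rangle$ with $E$ exceptional. Then $\Delta$ is extendable if and only if $\Gamma=\operatorname{REnd}(G)$ is.*

*In particular, $\Delta$ is extendable if $\operatorname{per}\Delta$ has a full exceptional sequence.*

*Proof.* (a) Use the notation of the definition. The functor $\operatorname{RHom}_A(G,-)$ kills the $E_i$ and sends $G$ to $\Gamma$. It therefore maps $\mathcal D^b(\operatorname{mod}A)$ into $\operatorname{per}\Gamma$. In particular, $G^\vee=\operatorname{RHom}_A(G,A)$ is perfect over $\Gamma$.

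If $Z$ has finite-dimensional total cohomology, then $Z'=\operatorname{RHom}_\Gamma(G^\vee,Z)$ lies in $\mathcal D^b(\operatorname{mod}A)$. Moreover,
$$\operatorname{RHom}_A(G,Z')\cong\operatorname{RHom}_\Gamma(G\otimes^L_AG^\vee,Z)\cong Z. \tag{3.1}$$
Hence $Z$ is perfect.

(b) By mutation we may use either order. If $\Delta$ is extendable, then $\mathcal D^b(\operatorname{mod}A)=\langle E_1,\dots,E_m,E,G\rangle$ for a suitable $A$, so $\Gamma$ is extendable.

Conversely, suppose that $\Gamma$ is extendable and $\operatorname{per}\Delta=\langle G,E\rangle$. Then $\Delta$ is Morita equivalent to
$$\begin{pmatrix}k&Z\\0&\Gamma\end{pmatrix},\qquad Z=\operatorname{RHom}(G,E).$$
Choose $A$, a copy of $G$ in $\mathcal D^b(\operatorname{mod}A)$, and $Z'$ as in (3.1). After shifting $E$, we may assume that $Z'$ is a complex $P^{-l}\to\dots\to P^0$ of finitely generated projective $A$-modules.

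Adjoin objects $w_0,\dots,w_l$ to $\operatorname{proj}A$ as follows.

- For $P\in\operatorname{proj}A$, put $\operatorname{Hom}(P,w_j)=\operatorname{Hom}_A(P,P^{-j})$ and $\operatorname{Hom}(w_j,P)=0$.
- Put $\operatorname{End}(w_j)=k$ and $\operatorname{Hom}(w_j,w_{j-1})=kd_j$, where $d_j$ acts by the differential of $Z'$.
- All other morphism spaces between the $w_j$ are zero.

The algebra $A'=\operatorname{End}(A\oplus\bigoplus_j w_j)$ has an acyclic quiver. Let $E'$ be the complex $w_l\to\dots\to w_0$. The space $\operatorname{Hom}^*(w_j,E')$ is $k$ for $j=0$ and is zero for $j>0$. Thus $E'$ is exceptional, and
$$\mathcal D^b(\operatorname{mod}A')=\langle E_1,\dots,E_m,\ G\oplus E',\ w_l,\dots,w_1\rangle .$$
Since $\operatorname{RHom}(A,E')=Z'$, formula (3.1) identifies $\operatorname{REnd}(G\oplus E')$ with the triangular dg algebra above. Mutating $G\oplus E'$ past $w_l,\dots,w_1$ shows that $\Delta$ is extendable.

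The last assertion follows by induction, starting from $k$. ∎

**Proposition 3.2.** *Let $\Gamma$ be extendable, and let $\mathcal X$ be a simple-minded collection in $\operatorname{per}\Gamma$. For some $m\geq0$ and some $A$ satisfying (G), the category $\operatorname{Filt}\mathcal X\times\operatorname{mod}k^m$ is the heart of an algebraic $t$-structure on $\mathcal D^b(\operatorname{mod}A)$.*

*Proof.* Let $A_0$ be an algebra as in the definition of extendability. Choose integers attached to its vertices which drop by at least $2$ along each arrow. Subdivide each arrow into a path whose length is this drop, and keep the relations. The resulting algebra $A$ satisfies (G), and $A_0=eAe$ for the idempotent $e$ supported at the old vertices.

The indecomposable projective $A$-modules, suitably ordered, form a full exceptional sequence. Mutate the new ones to the left of the old ones. This gives
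$$\mathcal D^b(\operatorname{mod}A)=\langle E_1,\dots,E_m,G\rangle$$
with all $E_i$ exceptional and $\operatorname{REnd}(G)\simeq\Gamma$. Regard $\mathcal X$ as a subset of $\operatorname{thick}(G)$.

Shift $E_m,\dots,E_1$ in turn so that
$$\operatorname{Hom}(E_i,\Sigma^pY)=0\quad\text{for }p\le1\text{ and }Y\in\mathcal X\cup\{E_{i+1},\dots,E_m\}.$$
All graded morphism spaces in the opposite direction vanish. Hence $\mathcal X\cup\{E_1,\dots,E_m\}$ is simple-minded, and no $E_i$ has a non-split extension with any member. Its extension closure is the required heart. ∎

## 4. Quadratic hearts

We begin with the obstructions, which combine known invariance theorems.

**Proposition 4.1.** *Let $A$ have finite global dimension, let $M\in\operatorname{per}A$ be silting, and put $C=\operatorname{End}(M)$.*

*(a) $HH_1(C)=0$ and $NK_1(C)=0$.*

*(b) Every quotient $B$ of $C$ satisfies $NK_1(B)=0$ and $\operatorname{rad}B\subseteq[B,B]$.*

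*Proof.* (a) The non-positive dg algebra $\Gamma=\tau_{\le0}\operatorname{REnd}(M)$ is Morita equivalent to $A$, and $H^0\Gamma=C$. By Keller's theorem [K], Hochschild homology is Morita invariant and $HH_p(A)=0$ for $p>0$.

The surjection $\Gamma\to C$ has a kernel with cohomology in negative degrees. The same is therefore true of the induced surjection of Hochschild complexes. Thus $HH_1(\Gamma)\to HH_1(C)$ is onto, and $HH_1(C)=0$.

By a theorem of Waldhausen, a non-positive dg algebra has the same $K_1$ as its zeroth cohomology; see [LT, Section 2]. Apply this to $\Gamma$ and $\Gamma[t]$. Morita invariance gives $NK_1(C)\cong NK_1(A)$. The latter group vanishes because $A$ is noetherian of finite global dimension [W, Section III.3].

(b) The group $N_1(B)$ is generated by the classes of nilpotent matrices $x$. Lift $x$ to a matrix $y$ over $C$. By Fitting's lemma there is an idempotent $e\in k[y]$ such that $ey$ is nilpotent and $1-e$ is a multiple of every power of $y$. Then $ey$ is a nilpotent lift of $x$. So $N_1(C)\to N_1(B)$ is onto, and $N_1(B)=0$.

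The Hattori–Stallings trace defines a homomorphism $N_1(B)\to B/[B,B]$. For $z\in\operatorname{rad}B$ it sends $(B;z)$ to the class of $z$. This proves the inclusion. ∎

**Theorem 4.2.** *For a quadratic monomial algebra $B=kQ/I$, conditions (i)–(iii) of the first theorem in the introduction are equivalent. When they hold, $B\cong C^!$ for a monomial algebra $C$ of finite global dimension. In particular, $\operatorname{mod}B$ itself is the canonical heart of $\operatorname{per}C$, with the arrows of $C$ in degree $1$.*

*Proof.* The implication (i)⇒(ii) is clear.

Assume (ii). By Proposition 4.1, $\operatorname{rad}B\subseteq[B,B]$ and $HH_1(B)=0$. A loop would give a surjection $B\to k[x]/(x^2)$, contradicting the inclusion.

Suppose that $\alpha\beta$ is a $2$-cycle with $\alpha\beta=\beta\alpha=0$ in $B$. The normalised Hochschild complex relative to $kQ_0$ is graded by the number of occurrences of each arrow. Consider the summand involving $\alpha$ and $\beta$ once each and no other arrow. It has no $0$-chains, and its $1$-chains have basis $\alpha\otimes\beta,\ \beta\otimes\alpha$. Its $1$-boundaries are spanned by $\alpha\otimes\beta+\beta\otimes\alpha$. Thus $HH_1(B)\neq0$, a contradiction. (This computation is a case of [BHM].) So (iii) holds.

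Now assume (iii). We construct $C$ by adding arrows one at a time. This idea goes back to Green's algebras [G]; compare [GF, O2].

*Step 1: the relations.* Write paths of $Q^{op}$ as words in the arrows. Let $Y$ be the set of paths of length $2$ whose reversals are non-zero in $B$. There is no sequence $y_1y_2,y_2y_3,\dots,y_sy_1$ in $Y$, since $B$ is finite-dimensional. We can therefore number the arrows $x_1,\dots,x_N$ so that $x_ix_j\in Y$ implies $i<j$.

Let $W$ be the set of closed paths $wx_j$ in which $w$ involves only $x_1,\dots,x_{j-1}$. Put
$$C=kQ^{op}/(Y\cup W).$$
In each of these relations, the last letter is strictly larger than all the others.

The paths in $W$ have length at least $2$, as there are no loops. Let $x_ix_j\in W$. By (iii), either $x_ix_j$ or $x_jx_i$ lies in $Y$, and the numbering excludes the second possibility. Thus the relations of length $2$ are exactly those in $Y$, and $C^!=B$.

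*Step 2: adding one arrow.* Let $C_j$ be the quotient of $C$ by the arrows $x_{j+1},\dots,x_N$. Write $x=x_j=xe_q$, and put $M=C_jx$ and $L=e_qC_j$.

If a path $w=e_qw$ involves only letters smaller than $x$, then $wx$ is zero or belongs to $W$. Consequently $e_qM=0$, no non-zero path in $L$ contains $x$, and no non-zero path of $C_j$ contains $x$ twice.

Let $wx\in M$ and $w'\in L$ be non-zero paths. A relation occurring in $wxw'$ and containing $x$ must end with $x$, so it lies in $wx$. Any other relation lies in $w$ or in $w'$. Hence $wxw'\ne0$. Multiplication therefore gives an exact sequence
$$0\to M\otimes_kL\to C_j\to C_{j-1}\to0. \tag{4.1}$$
By induction, $C$ is finite-dimensional.

*Step 3: extendability.* Put the arrows in degree $1$, and consider the graded algebra
$$\Delta=\begin{pmatrix}C_j&M\\L&k\end{pmatrix}.$$
The product $M\otimes L\to C_j$ is multiplication, and the product $L\otimes M\to k$ is zero. This is associative because $LM=0$ in $C_j$. Let $P=(C_j,M)$ and $V=(L,k)$ be the two rows. Then $\operatorname{REnd}(P)=C_j$, and $V$ is exceptional.

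Let $S$ be the cone of the morphism $e_qP\to V$ given by $e_q\in L$. Since $e_qC_j=L$ and $e_qM=0$, we have $\operatorname{Hom}^*(P,S)=0$ and $\operatorname{Hom}^*(V,S)=k$. Thus $S$ is exceptional and $\operatorname{per}\Delta=\langle S,P\rangle$.

By (4.1), the cone $\bar P$ of $M\otimes V\to P$ is the module $(C_{j-1},0)$. So $\operatorname{Hom}^*(V,\bar P)=0$, and left multiplication is a quasi-isomorphism $C_{j-1}\to\operatorname{REnd}(\bar P)$. Hence also $\operatorname{per}\Delta=\langle\bar P,V\rangle$.

By Lemma 3.1(b), if $C_{j-1}$ is extendable, then so are $\Delta$ and $C_j$. Since $C_0=kQ_0$ is extendable, so is $C$. Theorem 2.1 and Proposition 3.2 now give (i).

Step 3 applies equally with all arrows in degree $0$. By Lemma 3.1(a), the ungraded algebra $C$ has finite global dimension. ∎

## 5. Serre subcategories of hearts

**Theorem 5.1.** *For any algebra $B$, conditions (i)–(v) of the second theorem in the introduction are equivalent, and they imply $\operatorname{rad}B\subseteq[B,B]$. This inclusion implies (i)–(v) if $\operatorname{char}k=0$ or if the relations of $B$ are homogeneous for path length.*

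The main work is to construct $\Lambda$ from (v). We first show that the radical of $B$ can be lifted to an endomorphism algebra inside an algebra of finite global dimension. We then use tilting to obtain a surjection.

In this section $J=\operatorname{rad}B$, and $e_1,\dots,e_n$ are the vertex idempotents of $B$.

### 5.1. Commutators

**Lemma 5.2.** *Suppose that $J\subseteq[B,B]$. If $\operatorname{char}k=0$ or $B$ has homogeneous relations, then $NK_1(B)=0$.*

*Proof.* The ideal $J[t]$ is nilpotent, with quotient $k[t]^n$. So $K_1(B[t])$ is generated by the images of $K_1(k^n)$ and of the group $G=1+J[t]$. The map $G\to K_1(B[t])$ kills commutators. It also kills the elementary units $1+y$, where $y\in e_iJe_j[t]$ and $i\ne j$. It suffices to show that these elements generate $G$.

The hypothesis says that
$$J=[J,J]+\sum_{i\ne j}e_iJe_j. \tag{5.1}$$
In characteristic zero, the Campbell–Hausdorff formula shows that the logarithm induces an isomorphism $G/[G,G]\cong J[t]/[J,J][t]$. The claim follows from (5.1), since $\log(1+y)=y$ for $y$ as above.

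In the homogeneous case, filter $G$ by the subgroups $1+J^d[t]$. By (5.1), the $d$-th quotient $(J^d/J^{d+1})[t]$ is additively generated by elements of two kinds. The first are the $t^sy$ with $y\in e_iJ^de_j$ and $i\neq j$. The second are the $t^s[a,b]$, where $a,b\in J$ are homogeneous of total degree $d$. These are the classes of $1+t^sy$ and of the commutator of $1+t^sa$ and $1+b$. Descending induction on $d$ proves the claim. ∎

### 5.2. Trivialising the radical

Let $\sim$ be the equivalence relation on $r$-tuples generated by isomorphisms and the moves
$$X\sim X/T,$$
where $T$ is a trivial subtuple and $X/T$ is projective over $B$. For $r=1$, the next lemma is closely related to the description of $NK_1$ by strong shift equivalence due to Boyle and Schmieding [BS].

**Lemma 5.3.** *If $[X]=0$ in $N_r(B)$, then $X\sim0$.*

*Proof.* The equivalence classes form a commutative monoid under direct sum. For $Y\in\operatorname{proj}B$, put $T_m(Y)=(F/F_{\ge m})\otimes Y$. This tuple has a filtration with trivial subquotients. Hence every exact sequence of tuples $0\to T_m(Y)\to X\to X'\to0$ gives $X\sim X'$.

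Consider any exact sequence of tuples $0\to X_1\to X_2\to X_3\to0$. Split it over $B$, and let $c_i:X_3\to X_1$ be the off-diagonal component of $t_i$. Choose $m$ with $F_{\ge m}X_1=0$, and put $T=T_m(X_3^r)$. Let $\epsilon_i:X_3\to X_3^r$ be the inclusions. Make $\tilde X=T\oplus X_3$ into a tuple by
$$t_i(\tau,y)=(t_i\tau+1\otimes\epsilon_i(y),\ t_iy).$$
Define $\varphi:T\to X_1$ by $\varphi(w\otimes\epsilon_i(y))=w\,c_i(y)$. Then $(\tau,y)\mapsto(\varphi(\tau),y)$ is a morphism of tuples $\tilde X\to X_2$. Together with the inclusion of $X_1$, it gives the second of the exact sequences
$$0\to T\to\tilde X\to X_3\to0,\qquad 0\to T\to X_1\oplus\tilde X\to X_2\to0.$$
Thus $X_2\sim X_1\oplus\tilde X\sim X_1\oplus X_3$.

Every tuple $X$ is a quotient of $T_m(X)\sim0$ for large $m$. The kernel is therefore an inverse of $X$ in the monoid. So the monoid is a group, and taking equivalence classes defines a homomorphism from $N_r(B)$ to it. ∎

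Choose a basis $z_1,\dots,z_N$ of $J$ such that $z_1,\dots,z_s$ span a right ideal $I_s$ for each $s$. Let $X_s=(B;z_1,\dots,z_s)$, where the $z_i$ act by left multiplication.

**Lemma 5.4.** *If $N_1(B)=0$, then $[X_s]=0$ in $N_s(B)$ for all $s$.*

*Proof.* The case $s=1$ is the hypothesis. Suppose that $[X_s]=0$. The $(s+1)$-tuple $X=(B;0,\dots,0,z_{s+1})$ comes from $N_1(B)$, so it has class zero. For large $m$, let $\pi:T=T_m(B)\to X$ be the surjection given by the action.

Let $T'$ be $T$ with the action of $t_i$, for $i\le s$, replaced by
$$\tau\mapsto t_i\tau+1\otimes z_i\pi(\tau).$$
Put $W=F/F_{\ge m}$, and let $\alpha_i\in\operatorname{End}_k(W)$ be left multiplication by $t_i$. For $i\le s$, each element $z_iz_{s+1}^a$ lies in $I_s$. Hence there are $\beta_{ij}\in\operatorname{End}_k(W)$ such that $T'=\Psi(X_s)$, where
$$\Psi(Y;y_1,\dots,y_s)=\Bigl(W\otimes Y;\ \bigl(\alpha_i\otimes1+\textstyle\sum_j\beta_{ij}\otimes y_j\bigr)_{1\le i\le s+1}\Bigr).$$

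The functor $\Psi$ takes tuples to tuples. Indeed, every term in a sufficiently long product of the new operators contains either $m$ consecutive $\alpha$'s or enough $y$'s to vanish. Moreover, $\Psi$ is exact and sends a trivial tuple $Y$ to $T_m(Y)$. It therefore induces a homomorphism $N_s(B)\to N_{s+1}(B)$, and $[T']=0$.

Finally, $\pi$ is also a surjection of tuples $T'\to X_{s+1}$, and the two actions agree on its kernel. Thus
$$[X_{s+1}]=[T']-[T]+[X]=0.\qquad∎$$

### 5.3. Two constructions

Call a finite-dimensional $k$-algebra $\Lambda$ *exceptional* if $\operatorname{per}\Lambda$ has a full exceptional sequence. By Lemma 3.1, it is then extendable and has finite global dimension.

A *model* over a finite-dimensional $k$-algebra $R$ is an exceptional $\Lambda$ together with a functor $\Phi:\operatorname{proj}\Lambda\to\operatorname{proj}R$.

**Lemma 5.5.** *Let $(\Lambda,\Phi)$ be a model, and let $u:U_1\to U_0$ be a morphism in $\operatorname{proj}\Lambda$. Suppose that $\Phi(u)$ factors as*
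$$\Phi U_1\xrightarrow{a}Y\xrightarrow{b}\Phi U_0,\qquad Y\in\operatorname{proj}R.$$
*Then the model extends to a model $(\Lambda',\Phi')$, with $\operatorname{proj}\Lambda$ a full subcategory of $\operatorname{proj}\Lambda'$, in which this factorisation lifts to a factorisation $U_1\xrightarrow{\tilde a}V\xrightarrow{\tilde b}U_0$ of $u$.*

*Proof.* Adjoin an object $V$ to $\operatorname{proj}\Lambda$ by setting, for $P\in\operatorname{proj}\Lambda$,
$$\operatorname{Hom}(P,V)=\tilde a\operatorname{Hom}(P,U_1),\qquad \operatorname{Hom}(V,P)=\operatorname{Hom}(U_0,P)\tilde b,$$
$$\operatorname{End}(V)=k\oplus\tilde a\operatorname{Hom}(U_0,U_1)\tilde b.$$
Here $\tilde a$ and $\tilde b$ are formal symbols, and composition is given by the rule $\tilde b\tilde a=u$. Put $\Lambda'=\operatorname{End}(\Lambda\oplus V)$. Extend $\Phi$ by $V\mapsto Y$, $\tilde a\mapsto a$ and $\tilde b\mapsto b$.

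For $S=\operatorname{Cone}(\tilde a)$, the formulas give $\operatorname{Hom}^*(\Lambda,S)=0$ and $\operatorname{Hom}^*(V,S)=k$. Thus $S$ is exceptional and $\operatorname{per}\Lambda'=\langle S,\Lambda\rangle$. So $\Lambda'$ is exceptional. ∎

Call a subalgebra of $R$ *good* if it is the image of a unital homomorphism from an exceptional $k$-algebra. The next proof uses Bongartz completion [Bong]. Its gluing resembles the one used by Land and Tamme [LT].

**Lemma 5.6.** *Let $R_+,R_-\subseteq R$ be good subalgebras with $R_+R_-\subseteq R_++R_-$. Then $R_++R_-$ is contained in a good subalgebra.*

*Proof.* Let $\phi_\pm:\Lambda_\pm\to R$ have image $R_\pm$, with $\Lambda_\pm$ exceptional. By hypothesis, $H=R_++R_-$ is a $\Lambda_+$-$\Lambda_-$-bimodule. Put
$$\Theta=\begin{pmatrix}\Lambda_+&H\\0&\Lambda_-\end{pmatrix},$$
and let $P_+,P_-$ be its rows. Since $\operatorname{per}\Theta=\langle P_-,P_+\rangle$, the algebra $\Theta$ is exceptional.

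Let $\sigma$ be the cone of the morphism $P_-\to P_+$ given by $1\in H$. Then
$$\operatorname{Hom}(\sigma,\Sigma\sigma)=H/(R_++R_-)=0.$$
Form a triangle
$$P_+\to U\to\sigma^a\to\Sigma P_+$$
in which the components of the last map are a basis of $\operatorname{Hom}(\sigma,\Sigma P_+)$. Then $\operatorname{Hom}(\sigma,\Sigma U)=0$.

The object $T=\sigma\oplus U$ is a two-term complex, with a term from $\operatorname{add}P_-$ in degree $-1$ and a term from $\operatorname{add}P_+$ in degree $0$. Hence $\operatorname{Hom}(P_+,\Sigma T)=0$, and the triangle gives $\operatorname{Hom}(T,\Sigma T)=0$. We also have $\operatorname{Hom}(T,\Sigma^{-1}T)=0$, because $\operatorname{Hom}(P_+,P_-)=0$. Finally, $\operatorname{thick}(T)$ contains $P_+$ and $P_-$. So $T$ is a tilting complex, and $\operatorname{End}(T)$ is exceptional by Rickard's theorem [R].

The maps $\phi_\pm$ and the inclusion $H\subseteq R$ define a functor $\Phi:\operatorname{per}\Theta\to\operatorname{per}R$ with $\Phi P_\pm=R$ and $\Phi\sigma=0$. Let $\iota_\pm:P_\pm\to U$ be the natural maps. They induce the same isomorphism $R\cong\Phi U=\Phi T$. We thus obtain a unital homomorphism $\operatorname{End}(T)\to R$.

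The cones of $\iota_\pm$ lie in $\operatorname{add}\sigma$, and $\operatorname{Hom}(\sigma,\Sigma U)=0$. So for each $g\in\operatorname{End}(P_\pm)$ there is $g'\in\operatorname{End}(U)$ with $g'\iota_\pm=\iota_\pm g$. The image of $g'$ in $R$ is $\phi_\pm(g)$. Hence the image of $\operatorname{End}(T)$ contains both $R_+$ and $R_-$. ∎

### 5.4. Proof of Theorem 5.1

The implications (i)⇒(ii) and (iii)⇒(iv) are clear. Every Serre subcategory of $\operatorname{mod}C$ has the form $\operatorname{mod}C/CeC$. So Proposition 4.1 shows that each of (ii) and (iv) implies (v) and the inclusion $J\subseteq[B,B]$. The last assertion of the theorem is Lemma 5.2.

It remains to deduce (i) and (iii) from (v).

*Step 1: lifting the radical.* Call a tuple $(X;x_1,\dots,x_r)$ *liftable* if it is isomorphic to $(\Phi U;\Phi u_1,\dots,\Phi u_r)$ for a model over $B$ and endomorphisms $u_i$ of an object $U$. We claim that liftability is invariant under $\sim$.

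Let $\pi:X\to X'$ be a surjection of tuples with trivial kernel. There are maps $c_i:X'\to X$ such that $x_i=c_i\pi$ and $x_i'=\pi c_i$.

- If $X$ is lifted by $(U;u_i)$, apply Lemma 5.5 to $(u_i):U\to U^r$ and the factorisation $X\to X'\to X^r$. The endomorphisms $\tilde\pi\tilde c_i$ lift $X'$.
- If $X'$ is lifted by $(U';u_i')$, apply it to $(u_i'):U'^r\to U'$ and the factorisation $X'^r\to X\to X'$. The endomorphisms $\tilde c_i\tilde\pi$ lift $X$.

This proves the claim. The zero tuple is liftable, so Lemmas 5.3 and 5.4 show that $X_N$ is liftable. We obtain a model and an object $U$ with $\Phi U=B$ and $J\subseteq\Phi\operatorname{End}(U)$.

*Step 2: lifting the idempotents.* For each vertex $i$, the map $(e_iz_1,\dots,e_iz_N):B^N\to B$ lifts to a morphism $U^N\to U$. It factors through the inclusion $e_iB\subseteq B$. Applying Lemma 5.5 for each $i$ gives objects $V_i$ with $\Phi V_i=e_iB$, and morphisms
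$$\tilde a_{ij}:U\to V_i,\qquad \tilde b_i:V_i\to U.$$
The composite $\tilde a_{ij}\tilde b_l$ lifts $e_iz_je_l$. Thus $V=\bigoplus_iV_i$ satisfies $\Phi V=B$, and $\operatorname{End}(V)\to B$ is onto.

*Step 3: a surjection.* Choose an additive generator $V\oplus V'$ of the projectives of this model, and put $R=\operatorname{End}_B(B\oplus\Phi V')$. This $k$-algebra is Morita equivalent to $B$. Let $\varepsilon\in R$ be the projection onto $B$, and put $\eta=1-\varepsilon$. The image $R_0$ of $\operatorname{End}(V\oplus V')$ is good and contains $\varepsilon R\varepsilon$.

If $\eta=0$, then $R=R_0$ is good. Otherwise, the subalgebras
$$D=k\varepsilon+k\eta+\varepsilon R\eta,\qquad D'=k\varepsilon+k\eta+\eta R\varepsilon$$
are path algebras of generalised Kronecker quivers, so they are good. We have
$$DR_0\subseteq R_0+\varepsilon R\subseteq D+R_0.$$
By Lemma 5.6, there is a good subalgebra $R_1$ containing $R_0$ and $\varepsilon R$. Next,
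$$R_1D'\subseteq R_1+R\varepsilon\subseteq R_1+D'.$$
A second application gives a good subalgebra containing $\varepsilon R$ and $R\varepsilon$. It therefore contains $R\varepsilon R=R$. In either case there is a surjection $\phi:\Lambda_1\to R$ with $\Lambda_1$ exceptional.

*Step 4: an idempotent quotient.* Choose $u:\Lambda_1^s\to\Lambda_1$ with image $\ker\phi$. Apply Lemma 5.5 to the model $(\Lambda_1,-\otimes_{\Lambda_1}R)$, with $Y=0$. We obtain an exceptional $\Lambda_2$. Its quotient by the ideal of morphisms factoring through the new object is $\Lambda_1/\ker\phi=R$.

Let $\Lambda$ be the basic algebra of $\Lambda_2$. Its Euler form is unimodular, because there is a full exceptional sequence. On the bases of projective and simple modules, this form is diagonal with entries $\dim_k\operatorname{End}(S_i)$. These entries are therefore $1$, and $\Lambda$ is given by a quiver with relations.

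Passing to basic algebras gives $B\cong\Lambda/\Lambda f\Lambda$, which is (iii). Proposition 3.2, applied to the simple $\Lambda$-modules, gives an algebraic heart $\operatorname{mod}(\Lambda\times k^m)$ over an algebra satisfying (G). It contains $\operatorname{mod}B$ as a Serre subcategory, which is (i). ∎

## 6. Many hearts in one category

Let $K=k^n$. A finite-dimensional dg algebra $\mathcal A$ is *directed* if $\mathcal A=K\oplus\bar{\mathcal A}$, where $\bar{\mathcal A}=\bigoplus_{i<j}e_i\mathcal Ae_j$ is a dg ideal. By [Bod], a proper dg algebra whose perfect derived category has a full exceptional sequence of length $n$ is Morita equivalent to a directed one. This applies to quasi-hereditary algebras, whose standard modules form such a sequence.

**Theorem 6.1.** *Let $B_1,\dots,B_r$ be algebras whose derived categories have full exceptional sequences of the same length $n$. There is a directed dg algebra $\mathcal C$ with $n$ vertices such that every $\operatorname{mod}B_i$ is the heart of a bounded $t$-structure on $\operatorname{per}\mathcal C$.*

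*Proof.* Let $\mathcal A$ and $\mathcal B$ be directed, and fix finitely many simple-minded collections in each of $\operatorname{per}\mathcal A$ and $\operatorname{per}\mathcal B$. By induction on $r$, it suffices to find a directed $\mathcal C$ such that all their extension closures are extension closures of simple-minded collections in $\operatorname{per}\mathcal C$.

We first make an observation. Let $\mathcal A\to\mathcal A'$ be an inclusion of dg algebras whose cokernel $L$ lies in degrees at least $d$. For perfect $X$ and $Y$, the cone of
$$\operatorname{RHom}_{\mathcal A}(X,Y)\to\operatorname{RHom}_{\mathcal A'}(X\otimes^L\mathcal A',Y\otimes^L\mathcal A')$$
is $Y\otimes^L L\otimes^L\operatorname{RHom}_{\mathcal A}(X,\mathcal A)$. Its cohomology lies in degrees at least $d-c$, where $c$ depends only on $X$ and $Y$.

So if $d$ is large relative to a given simple-minded collection, induction to $\mathcal A'$ preserves $\operatorname{Hom}(X,\Sigma^pY)$ for $p\le2$ and all members $X,Y$. The induced collection generates $\operatorname{per}\mathcal A'$, hence is simple-minded. By the five lemma, the two extension closures are equivalent.

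Write $\mathcal B\{N\}$ for $\mathcal B$ with the degree of $e_i\mathcal Be_j$ raised by $2N|i-j|$. This amounts to shifting the projective modules, so it does not change the Morita class.

Write $\mathcal B^*$ for the Koszul dual, the tensor algebra over $K$ on the dual of $\Sigma\bar{\mathcal B}$. It is directed for the opposite order and is quasi-isomorphic to $\operatorname{REnd}_{\mathcal B}(K)$. Since $K$ generates $\operatorname{per}\mathcal B$, we have $\operatorname{per}\mathcal B^*\simeq\operatorname{per}\mathcal B$.

Now put
$$\mathcal C=K\oplus\bar{\mathcal A}\oplus\bar{\mathcal B}\{N\},$$
with all products between the last two summands equal to zero. For large $N$, the observation applies to $\mathcal A\to\mathcal C$ and preserves the chosen collections over $\mathcal A$.

The Koszul dual of $\mathcal C$ is the free product $\mathcal A^**_K\mathcal B^*\{-N\}$. Therefore
$$\mathcal C^*\{N\}=\mathcal A^*\{N\}*_K\mathcal B^*.$$
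The cokernel of the inclusion of $\mathcal B^*$ is spanned by words of length less than $n$ containing a generator of $\mathcal A^*\{N\}$. Their degrees tend uniformly to infinity with $N$. The observation therefore also preserves the chosen collections over $\mathcal B$. Since $\operatorname{per}\mathcal C^*\{N\}\simeq\operatorname{per}\mathcal C$, this completes the proof. ∎

The numbers of simple modules must agree, since each of them is the rank of $K_0(\operatorname{per}\mathcal C)$.

## 7. Examples

**Example 7.1.** Let $B_n$ be the radical square zero algebra of the oriented $n$-cycle. It is self-injective of infinite global dimension.

- For $n\ge3$, some $B_n\times k^m$ is a heart over an algebra satisfying (G). In Theorem 4.2 one can take $C$ to be the opposite cycle with one zero relation of length $n$.
- For $n=2$, the category $\operatorname{mod}B_2$ is a Serre subcategory of such a heart. It is never a direct factor of an algebraic heart over an algebra of finite global dimension.
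- For $n=1$, it is not even a Serre subcategory of such a heart.

Theorem 4.2 applies in the same way to every gentle algebra without loops or $2$-cycles. This includes the cluster-tilted algebras of type $\mathbb A$.

**Example 7.2.** Theorem 6.1 applies to all algebras with acyclic quivers. Thus any finitely many acyclic quivers with $n$ vertices, with arbitrary admissible relations, are related by $t$-structures on one triangulated category. In [Y], relations of this kind are obtained for particular pairs of Dynkin, affine and wild quivers.

**Example 7.3.** A monomial algebra satisfies $\operatorname{rad}B\subseteq[B,B]$ exactly when every oriented cycle has a rotation that is zero. By Theorem 5.1, this characterises the monomial quotients of algebras of finite global dimension.

For instance, take arrows $x_0,x_2:1\to2$ and $x_1,x_3:2\to1$. Impose the relations $x_{i+1}x_i=0$ for $i\in\mathbb Z/4$, together with all paths of length $3$. The resulting algebra $B$ satisfies Theorem 5.1.

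It also has $HH_1(B)=0$. Indeed, $HH_1(B)$ is a subquotient of the span of the cyclically composable tensors $b\otimes x_i$, so only path length $2$ can contribute. In that length it vanishes, because exactly one composite of each $2$-cycle is zero. Thus Proposition 4.1 gives no obstruction, but we do not know whether $\operatorname{mod}B$ is a direct factor of an algebraic heart over an algebra of finite global dimension.
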